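\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\WWW}{\mathscr{W}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\def \ge {\geqslant}
\def \le {\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

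\title[Unbounded finite subgroups and circle actions]{Unbounded finite subgroups and circle actions on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list all compact complex surfaces, of any Kodaira dimension, whose groups of bimeromorphic selfmaps have unbounded finite subgroups. They are exactly the surfaces with a holomorphic circle action on some bimeromorphic model. We prove the same criterion for non-uniruled compact K\"ahler manifolds of every dimension, and we show that it fails for some projective manifolds in each dimension starting from three.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group has \emph{bounded finite subgroups} when the orders of its finite subgroups admit a common bound, and \emph{unbounded finite subgroups} when they do not. For the group $\Bim(X)$ of bimeromorphic selfmaps of a compact complex manifold~$X$ there is an evident source of unboundedness, namely a holomorphic circle action on some bimeromorphic model of $X$. This paper asks whether it is the only source.

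Prokhorov and Shramov \cite[Theorem~1.1]{PS-bounded} studied compact complex surfaces $S$ of non-negative Kodaira dimension. They showed that $\Bim(S)$ has unbounded finite subgroups for tori, bielliptic surfaces and Kodaira surfaces, and that the only other candidates have Kodaira dimension~$1$. For the latter they reduced the question to fiberwise selfmaps. Our first result decides this case and removes the assumption on the Kodaira dimension.

\begin{theorem}\label{theorem:surfaces}
For a compact complex surface $S$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The group $\Bim(S)$ has unbounded finite subgroups.
\item[(b)] Some model of $S$ has a circle action.
\item[(c)] The surface $S$ is bimeromorphic to one of the following:
\begin{itemize}
\item a product of $\PP^1$ and a curve;
\item a complex torus, a bielliptic surface, or a Kodaira surface;
\item a surface of Kodaira dimension $1$ with $b_1>2g(C)$, where $C$ is the base of the pluricanonical fibration;
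\item a Hopf surface;
\item an Inoue surface of type $S^{(+)}$;
\item a parabolic Inoue surface.
\end{itemize}
\end{enumerate}
\end{theorem}

Parts of this list were known. Projective surfaces are treated in \cite[\S3]{PS-3folds}, and unboundedness for Hopf and Kodaira surfaces is proved in~\cite{Shramov}. Automorphisms of parabolic Inoue surfaces are described in~\cite{Fujiki-Inoue}; see \cite{Jia} and \cite{CS} for related results on non-algebraic surfaces. The main new case is that of class VII surfaces with $b_2>0$. Our argument for them does not use the global spherical shell conjecture, a proof of which was announced in~\cite{OpenAI}.

The equivalence of (a) and (b) makes sense in every dimension. We prove it for all non-uniruled K\"ahler manifolds, in a stronger form.

\begin{theorem}\label{theorem:Kahler}
Let $X$ be a non-uniruled compact K\"ahler manifold; for instance, let $X$ be compact K\"ahler with $\varkappa(X)\ge 0$. Then $\Bim(X)$ contains a normal subgroup $T$ such that
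\begin{itemize}
\item $T$ is a complex torus (possibly trivial) acting holomorphically on some model of $X$;
\item the group $\Bim(X)/T$ has bounded finite subgroups.
\end{itemize}
In particular, $\Bim(X)$ has unbounded finite subgroups if and only if some model of $X$ has a circle action.
\end{theorem}

For projective $X$ the closest results are \cite{Hanamura} and \cite[Theorem~1.8]{PS-Bir}. The method of \cite{PS-Bir} was carried over in \cite{Golota} to K\"ahler spaces that have a quasi-minimal model, which includes non-uniruled threefolds. We need no such model. Instead we divide $H^2(X,\QQ)$ by the classes of contractible divisors, in the spirit of the divisorial Zariski decomposition of~\cite{Boucksom}.

These two theorems suggest that (a) and (b) might be equivalent for every compact complex manifold. This is false already in dimension three.

\begin{theorem}\label{theorem:example}
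For every $n\ge 3$ there is a projective manifold $X$ of dimension $n$ such that $\Bim(X)$ has unbounded finite subgroups, while no model of $X$ carries a non-zero holomorphic vector field.
\end{theorem}

Thus Theorem~\ref{theorem:Kahler} fails without its non-uniruledness assumption, and two is the largest dimension in which (a) and (b) are always equivalent. Our threefold is a conic bundle over an abelian surface, and its finite groups come from self-coverings. A similar phenomenon for topological manifolds was observed in~\cite{Mundet}. For conic bundles over a non-uniruled base, whose finite groups of selfmaps were studied in~\cite{BZ}, the correct criterion is as follows.

\begin{proposition}\label{proposition:conic}
Let $X\to Z$ be a morphism of projective manifolds, with $Z$ non-uniruled, whose generic fiber is a conic with Brauer class $\alpha\neq 0$. Then $\Bim(X)$ has unbounded finite subgroups if and only if $\alpha$ is preserved by an abelian variety of positive dimension acting faithfully on some projective model of $Z$.
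\end{proposition}

We also answer the question raised in \cite[Remark~1.4]{PS-bounded}.

\begin{corollary}\label{corollary:stabilizer}
If $S$ is a compact complex surface of Kodaira dimension~$1$, then the stabilizer in $\Aut(S)$ of any point has bounded finite subgroups.
\end{corollary}

\begin{remark}
We do not know whether (a) and (b) are equivalent in dimension at least three for manifolds with $\varkappa\ge 0$ that have no K\"ahler model. Nor do we obtain a criterion for all uniruled manifolds.
\end{remark}

Section~\ref{section:preliminaries} collects known facts. Sections~\ref{section:elliptic} and~\ref{section:VII} deal with elliptic surfaces and with class~VII. Theorem~\ref{theorem:surfaces} and Corollary~\ref{corollary:stabilizer} are proved in Section~\ref{section:proof}, and Theorem~\ref{theorem:Kahler} in Section~\ref{section:Kahler}. Section~\ref{section:conic} contains the proofs of Proposition~\ref{proposition:conic} and Theorem~\ref{theorem:example}.

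\smallskip
Manifolds are connected. A \emph{model} of $X$ is a compact complex manifold bimeromorphic to $X$. A \emph{circle action} is a non-trivial continuous action of $\mathrm{U}(1)$ by biholomorphic maps. A \emph{general} point is a point of a dense Zariski open set, and $X$ is \emph{uniruled} if its general point lies on a rational curve. For a fibration $\phi$ on $S$, we write $\Aut(S)_\phi$ for the group of automorphisms preserving each fiber.

\section{Preliminaries}
\label{section:preliminaries}

By Minkowski's theorem, $\GL_n(\QQ)$ has bounded finite subgroups. This property passes to subgroups and to extensions.

\begin{lemma}\label{lemma:large-order}
Let $\Gamma$ be a group of automorphisms of a compact complex manifold. If $\Gamma$ has unbounded finite subgroups, then it contains elements of arbitrarily large finite order.
\end{lemma}

\begin{proof}
Suppose that the finite orders of elements are bounded, so that only finitely many primes $p$ divide them. By \cite{MannSu}, the rank of an elementary abelian $p$-group acting faithfully on a given closed manifold is bounded. Hence finite abelian subgroups of $\Gamma$ have order at most some $B$. A maximal normal abelian subgroup of a finite $p$-group is its own centralizer, so finite $p$-subgroups of $\Gamma$ have order at most $B\cdot B!$. Sylow's theorem now bounds all finite subgroups.
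\end{proof}

\begin{theorem}[{\cite[Theorem~1.1, Proposition~1.2, Lemma~2.2]{PS-bounded}}]
\label{theorem:PS}
Let $S$ be a minimal compact complex surface which is neither rational nor ruled. Then $\Bim(S)=\Aut(S)$. This group has bounded finite subgroups if $S$ is a $K3$ surface, an Enriques surface, or a surface of general type. If $\varkappa(S)=1$, then it acts on the base of the pluricanonical fibration through a finite group.
\end{theorem}

The next facts are standard. Part (ii) is the support theorem for currents (see \cite{Demailly}), and part (iii) follows by dominating $p$ by a sequence of blow-ups with smooth centers.

\begin{lemma}\label{lemma:modification}
Let $p\colon Y\to X$ be a bimeromorphic morphism of compact K\"ahler manifolds.
\begin{enumerate}
\item[(i)] The map $p^*$ is an isomorphism on $H^1$, and the classes of the exceptional prime divisors form a basis of a complement to $p^*H^2(X,\QQ)$ in $H^2(Y,\QQ)$.
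\item[(ii)] If $R$ is a closed positive $(1,1)$-current on $Y$, then $R-p^*p_*R$ is a real combination of exceptional divisors.
\item[(iii)] A general point of an exceptional prime divisor lies on a rational curve contracted by $p$.
\end{enumerate}
\end{lemma}

Finally, we recall the results of Barlet, Fujiki, Lieberman and Varouchas on cycle spaces.

\begin{theorem}[{see \cite{CP}}]\label{theorem:cycles}
Let $M$ be a compact K\"ahler manifold. The homology class of a cycle is constant on each connected component of the cycle space of $M$. Cycles of bounded volume lie in finitely many components. These components are compact, and each of their irreducible closed analytic subsets is the image of a compact K\"ahler manifold under a bimeromorphic morphism.
\end{theorem}

\section{Elliptic surfaces}
\label{section:elliptic}

In this section we determine when an elliptic fibration has large finite groups of fiberwise automorphisms.

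\begin{lemma}\label{lemma:elliptic}
Let $\phi\colon S\to C$ be a relatively minimal elliptic fibration of a compact complex surface, let $C^\circ\subset C$ be its set of regular values, and let $F$ be a smooth fiber. The following conditions are equivalent.
\begin{enumerate}
\item The group $\Aut(S)_\phi$ has unbounded finite subgroups.
\item The monodromy action of $\pi_1(C^\circ)$ on $H_1(F,\ZZ)$ is trivial.
\item An elliptic curve acts faithfully on $S$, and its orbits are the fibers of $\phi$.
\item One has $b_1(S)>2g(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (2) holds as soon as the monodromy fixes a non-zero vector. Complete a primitive invariant vector $e_1$ to an oriented basis $e_1,e_2$. The monodromy adds multiples of $e_1$ to $e_2$, so it changes the period $\tau$ of the fiber by integers. Since $\operatorname{Im}\tau>0$, the function $\exp(2\pi i\tau)$ is single-valued and bounded on $C^\circ$. It extends to $C$ and is therefore constant. Thus $\tau$ is constant and the monodromy is trivial.

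$(1)\Rightarrow(2)$. A finite subgroup of $\Aut(S)_\phi$ has a subgroup of index at most $6$ that acts by translations on all smooth fibers. This subgroup embeds into the monodromy invariants of $H_1(F,\QQ/\ZZ)$, so these invariants are infinite. They form the kernel of an integer matrix on $(\QQ/\ZZ)^2$. This matrix has rank less than $2$, which gives a non-zero invariant vector in $H_1(F,\ZZ)$.

$(2)\Rightarrow(3)$. As $\tau$ is constant and the monodromy is trivial, a fixed elliptic curve $E$ acts on $\phi^{-1}(C^\circ)$ by translations. A singular fiber with trivial local monodromy is a multiple of a smooth curve. Near such a fiber, $S$ is the quotient of $\Delta\times E$, where $\Delta$ is a disc, by a cyclic group that rotates $\Delta$ and translates $E$; see \cite[\S\S\,V.7--V.13]{BHPV}. Hence the action extends to~$S$.

$(3)\Rightarrow(1)$ is clear.

$(3)\Rightarrow(4)$. The action gives a nowhere vanishing vector field $v$, so $\chit(S)=0$. Since $K_S^2=0$, we get $\chi(\OOO_S)=0$. The pullback of a holomorphic $1$-form on $C$ annihilates $v$, so it is the contraction with $v$ of a holomorphic $2$-form. Hence $p_g(S)\ge g(C)$ and $q(S)\ge g(C)+1$. It remains to recall that $b_1(S)\ge 2q(S)-1$; see \cite[\S\,IV.2]{BHPV}.

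$(4)\Rightarrow(2)$. The sequence $H_1(F,\QQ)\to H_1(S,\QQ)\to H_1(C,\QQ)\to 0$ is exact, and its first map factors through the monodromy coinvariants. So the coinvariants are non-zero. The intersection form on $F$ identifies their dual with the invariants.
\end{proof}

\section{Surfaces of class VII}
\label{section:VII}

Let $S$ be a minimal surface of class VII, that is, with $b_1(S)=1$ and $\varkappa(S)=-\infty$. Then $q(S)=1$, $p_g(S)=0$ and $\chit(S)=b_2(S)$. If $b_2(S)=0$, then $S$ is a Hopf surface or an Inoue surface of one of the types $S_M$, $S^{(+)}$, $S^{(-)}$; see \cite{Inoue} and \cite{Teleman}. We begin with these surfaces.

\begin{lemma}\label{lemma:Hopf}
Every Hopf surface has a circle action.
\end{lemma}

\begin{proof}
By \cite{Kodaira}, the surface is the quotient of $\CC^2\setminus\{0\}$ by a discrete group $\Gamma$ whose center contains a contraction. In suitable coordinates this contraction is
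$$
(z_1,z_2)\mapsto(\alpha_1z_1+\lambda z_2^m,\ \alpha_2z_2),
$$
where $0<|\alpha_1|\le|\alpha_2|<1$ and $\lambda(\alpha_1-\alpha_2^m)=0$. Elements of $\Gamma$ extend to $\CC^2$. The Jordan decomposition on jets at the origin shows that they commute with $(z_1,z_2)\mapsto(\alpha_1z_1,\alpha_2z_2)$. Let $k$ be the positive integer with $\alpha_1=\alpha_2^k$ if there is one, and let $k=1$ otherwise. Comparing monomials, we see that $\Gamma$ commutes with the action $(z_1,z_2)\mapsto(t^kz_1,tz_2)$ of $\CC^*$. So this action descends to the quotient.
\end{proof}

\begin{lemma}\label{lemma:Inoue}
An Inoue surface of type $S^{(+)}$ has a circle action. The automorphism group of an Inoue surface of type $S_M$ or $S^{(-)}$ has bounded finite subgroups.
\end{lemma}

\begin{proof}
Recall from \cite{Inoue} that the surface is the quotient of $\mathbb H\times\CC$, with coordinates $(w,z)$, by a polycyclic group $\Gamma$ of affine maps. The action of $\Gamma$ on $\mathbb H$ is generated by a dilation $w\mapsto\alpha w$ with $\alpha>1$ and by non-trivial real translations. Its image has trivial center, so the center of $\Gamma$ lies in its kernel. For type $S_M$ the kernel is trivial. For types $S^{(\pm)}$ it is generated by a translation $z\mapsto z+c$ with $c\neq0$.

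For type $S^{(+)}$ all translations in $z$ commute with $\Gamma$, so $\CC/\ZZ c\cong\CC^*$ acts on the surface. For type $S^{(-)}$ the generator of the kernel is conjugate to its inverse. Thus $\Gamma$ has trivial center for types $S_M$ and $S^{(-)}$. A finite group acting faithfully on a closed aspherical manifold with centerless fundamental group $\Gamma$ embeds into $\operatorname{Out}(\Gamma)$; see~\cite{Borel}. For polycyclic $\Gamma$ the group $\operatorname{Out}(\Gamma)$ embeds into some $\GL_N(\ZZ)$; see~\cite{Wehrfritz}. Minkowski's theorem completes the proof.
\end{proof}

If $b_2(S)>0$, then $S$ has algebraic dimension $0$ and contains finitely many curves \cite[Theorem~IV.8.2]{BHPV}. By \cite{Nakamura}, every smooth curve on $S$ is rational or elliptic, and if $S$ contains an elliptic curve, then it is a parabolic Inoue surface. Parabolic Inoue surfaces carry an action of $\CC^*$; see~\cite{Fujiki-Inoue}.

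\begin{proposition}\label{proposition:VII}
Let $S$ be a minimal surface of class VII with $b_2(S)>0$. If $\Aut(S)$ has unbounded finite subgroups, then $S$ is a parabolic Inoue surface.
\end{proposition}

We show that the fixed point data of automorphisms of large order satisfy the same identity as those of a circle action. This identity is then examined at $0$ and $\infty$, as in~\cite{AH}.

\begin{proof}
Suppose that $S$ is not a parabolic Inoue surface, so that all smooth curves on $S$ are rational. Let $\Gamma\subset\Aut(S)$ be the subgroup acting trivially on $H^*(S,\QQ)$. By Minkowski's theorem and Lemma~\ref{lemma:large-order}, it contains elements of arbitrarily large finite order.

\smallskip
\emph{Step 1: automorphisms with stable fixed locus.}
Let $h\in\Gamma$ be non-trivial of finite order. Then $\Fix(h)$ is a disjoint union of $r$ points and $s$ smooth rational curves, and the topological Lefschetz formula gives $r+2s=b_2(S)$. Since $S$ has finitely many curves, a strictly increasing chain of such loci has at most $L$ terms, for some constant $L$.

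Given $j$, take $g\in\Gamma$ of finite order greater than $(j!)^{L}$. Two consecutive elements among $g^{(j!)^i}$, $0\le i\le L$, have the same fixed locus. We obtain $h_j\in\Gamma$ with
$$
\Fix(h_j^k)=\Fix(h_j)\neq S\qquad\text{for } 1\le k\le j.
$$
Passing to a subsequence, we may assume that every $\Fix(h_j)$ consists of the same curves $C_1,\dots,C_s$ and the same number $r$ of points.

Let $x_j\in(\CC^*)^{2r+s}$ be the list of eigenvalues of $h_j$ on the cotangent spaces at the isolated fixed points and on the conormal bundles of the curves $C_l$. For $1\le k\le j$, no coordinate of $x_j^k$ equals $1$. The group $\Gamma$ acts trivially on $H^1(S,\OOO_S)$, which is a quotient of $H^1(S,\CC)$. So the holomorphic Lefschetz number of $h_j^k$ is $1-1=0$. The holomorphic Lefschetz formula \cite[\S4]{AS} now gives $R(x_j^k)=0$ for $1\le k\le j$, where
$$
R(a,b,c)=\sum_{i=1}^r\frac{1}{(1-a_i)(1-b_i)}
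+\sum_{l=1}^s\left(\frac{1}{1-c_l}-\frac{c_l\,C_l^2}{(1-c_l)^2}\right).
$$

\smallskip
\emph{Step 2: passing to a one-parameter subgroup.}
The set $\{x_j\}$ is infinite. Let $Z$ be an irreducible component of positive dimension of its Zariski closure. For each $k$, the points $x_j\in Z$ with $j\ge k$ are Zariski dense in $Z$. Hence no coordinate is identically a $k$-th root of unity on $Z$, and the rational function $x\mapsto R(x^k)$ vanishes on $Z$. Outside a countable union of proper subvarieties of $Z$ we can therefore choose a point $z$ none of whose coordinates is a root of unity. It satisfies $R(z^k)=0$ for all $k\ge1$.

The Zariski closure of $\{z^k\}_{k\ge 1}$ is an algebraic subgroup. Let $H$ be its identity component. No coordinate is identically $1$ on the algebraic torus $H$, and $R$ vanishes on $H$. A sufficiently general one-parameter subgroup of $H$ thus gives non-zero integers $\alpha_i,\beta_i,\gamma_l$ such that
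$$
R\big((t^{\alpha_i}),(t^{\beta_i}),(t^{\gamma_l})\big)=0\qquad\text{identically in } t.
$$

\smallskip
\emph{Step 3: the contradiction.}
As $t\to0$, the left side tends to the number of $i$ with $\alpha_i,\beta_i>0$ plus the number of $l$ with $\gamma_l>0$. As $t\to\infty$, it tends to the same count for negative exponents. Hence $s=0$, and $\alpha_i\beta_i<0$ for every $i$. But then for $0<t<1$ the left side is a sum of $r=b_2(S)>0$ negative numbers, which is absurd.
\end{proof}

\section{Proof of the classification}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:surfaces}]
All three conditions are bimeromorphically invariant, so we may assume that $S$ is minimal. The implication (b)$\Rightarrow$(a) is clear.

(c)$\Rightarrow$(b). Tori and products with $\PP^1$ have evident circle actions. A bielliptic surface has $b_1=2$ and an elliptic fibration over $\PP^1$. A Kodaira surface is elliptic either over an elliptic curve with $b_1=3$, or over $\PP^1$ with $b_1=1$. So Lemma~\ref{lemma:elliptic} applies to these surfaces, and also to the listed surfaces of Kodaira dimension~$1$. The last three types were treated in Section~\ref{section:VII}.

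(a)$\Rightarrow$(c). We may assume that $S$ is neither rational nor ruled, so that $\Bim(S)=\Aut(S)$. If $\varkappa(S)$ is $0$ or $2$, we use Theorem~\ref{theorem:PS} and the Enriques--Kodaira classification. If $\varkappa(S)=1$, with pluricanonical fibration $\phi\colon S\to C$, then $\Aut(S)_\phi$ has finite index in $\Aut(S)$ by Theorem~\ref{theorem:PS}. Lemma~\ref{lemma:elliptic} then gives $b_1(S)>2g(C)$. If $\varkappa(S)=-\infty$, then $S$ is of class VII, and we apply Lemma~\ref{lemma:Inoue} and Proposition~\ref{proposition:VII}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:stabilizer}]
The morphism to the minimal model is equivariant, so we may assume that $S$ is minimal. We may also assume that $\Aut(S)$ has unbounded finite subgroups. Then an elliptic curve $E$ acts on $S$ as in Lemma~\ref{lemma:elliptic}(3). By Theorem~\ref{theorem:PS}, every finite subgroup of $\Aut(S)$ has a subgroup of bounded index acting by translations on the smooth fibers. Such a translation is a holomorphic map $C^\circ\to E$ with values in torsion points of a fixed order, so it is constant. Thus this subgroup lies in $E$. The orbits of $E$ are curves, so the stabilizer in $E$ of any point is finite.
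\end{proof}

\section{K\"ahler manifolds}
\label{section:Kahler}

Throughout this section $X$ is a non-uniruled compact K\"ahler manifold of dimension~$n$, with K\"ahler form $\omega$. Forms and divisors are denoted by the same letters as their classes. Fix a closed positive $(1,1)$-current $\Theta$ in the class $K_X$. Its existence is obvious if $\varkappa(X)\ge0$. In general it is the theorem of Ou~\cite{Ou} that a compact K\"ahler manifold is non-uniruled exactly when its canonical class is pseudoeffective.

For $f\in\Bim(X)$, choose bimeromorphic morphisms $p,q\colon Y\to X$ from a compact K\"ahler manifold with $q=f\circ p$, and put $f^*=p_*q^*$. A prime divisor is \emph{contracted} by $f$ if its strict transform under $p$ is $q$-exceptional. We write $\nu(R,D)$ for the generic Lelong number of a current $R$ along a prime divisor $D$.

\begin{lemma}\label{lemma:Lelong}
Only finitely many prime divisors $E_1,\dots,E_r$ are contracted by elements of $\Bim(X)$. Moreover, there is $\varepsilon>0$ such that $\nu(R,E_i)>0$ for all $i$ and for every closed positive current $R$ in a class $K_X+t\omega$ with $0\le t\le\varepsilon$.
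\end{lemma}

\begin{proof}
Let $D$ be contracted by $f$, and let $D'\subset Y$ be its strict transform. Write $K_Y=p^*K_X+A=q^*K_X+B$, where $A$ and $B$ are the ramification divisors. The coefficient of $D'$ is $0$ in $A$ and at least $1$ in $B$. In cohomology we have $p^*\omega=q^*\xi+B'$ for some class $\xi$ and some $q$-exceptional real divisor $B'$.

Let $R$ be a closed positive current in the class $K_X+t\omega$. The positive current $R_Y=p^*R+A$ has class $q^*(K_X+t\xi)+B+tB'$. Lemma~\ref{lemma:modification}(i),(ii) gives the equality of currents
$$
R_Y=q^*q_*R_Y+B+tB'.
$$
Hence $\nu(R,D)=\nu(R_Y,D')\ge 1+tb'$, where $b'$ is the coefficient of $D'$ in $B'$. In particular $\nu(\Theta,D)\ge1$, and by Siu's theorem only finitely many divisors $D$ satisfy this inequality. The second assertion now follows from the same estimate.
\end{proof}

Let $N\subset H^2(X,\QQ)$ be the span of $E_1,\dots,E_r$. If the strict transform of some $E_i$ under an element of $\Bim(X)$ is a divisor, then it is again contracted by some element, so it is one of the $E_j$. It follows that $f^*N\subset N$. By Lemma~\ref{lemma:modification}(i), the class $(fg)^*\xi-g^*f^*\xi$ is a combination of divisors contracted by $g$. Therefore $\Bim(X)$ acts on
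$$
H^1(X,\QQ)\oplus H^2(X,\QQ)/N.
$$
Let $\Gamma$ be the kernel of this action. By Minkowski's theorem, $\Bim(X)/\Gamma$ has bounded finite subgroups.

\begin{lemma}\label{lemma:volume}
The graphs of the elements of $\Gamma$ have bounded volume in $X\times X$.
\end{lemma}

\begin{proof}
Let $f\in\Gamma$. The positive current $R=p_*q^*\omega$ has no mass on divisors, and its class is $f^*\omega=\omega+\sum c_iE_i$ for some $c_i\in\RR$. Suppose that some $c_i$ is positive, and put
$$
t=\min\{\nu(\Theta,E_i)/c_i \mid c_i>0\}.
$$
The current $\Theta+t\left(R-\sum c_iE_i\right)$ is positive, lies in the class $K_X+t\omega$, and has zero generic Lelong number along some $E_i$. So $t>\varepsilon$ by Lemma~\ref{lemma:Lelong}. In all cases we get $c_i\le\nu(\Theta,E_i)/\varepsilon$ for every $i$.

Put $d_k=\int_Y(p^*\omega)^{n-k}(q^*\omega)^k$. Then $d_0=\omega^n$, and $d_1=f^*\omega\cdot\omega^{n-1}$ is bounded from above independently of $f$. The Khovanskii--Teissier inequalities give $d_k\le d_0(d_1/d_0)^k$. The volume of the graph is $\frac{1}{n!}\sum\binom nk d_k$, so it is bounded.
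\end{proof}

Let $\WWW$ be the union of those connected components of the cycle space of $X\times X$ that contain the graph of an element of $\Gamma$. It is compact by Lemma~\ref{lemma:volume} and Theorem~\ref{theorem:cycles}. The reducible or non-reduced cycles form a closed analytic subset of $\WWW$, because addition of cycles is holomorphic and proper. Any other point of $\WWW$ is an irreducible subvariety homologous to the graph of an element of $\Gamma$. It has degree one over both factors and induces the same maps on cohomology, so it is itself the graph of an element of $\Gamma$. Thus $\Gamma$ is identified with a Zariski open subset of $\WWW$.

By a \emph{family} we mean a compact K\"ahler manifold $W$ with a bimeromorphic morphism onto an irreducible closed analytic subset of $\WWW$ that meets $\Gamma$. A general point $w\in W$ corresponds to an element $f_w\in\Gamma$, and the universal cycle defines a bimeromorphic map
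$$
\Psi\colon W\times X\dashrightarrow W\times X,\qquad (w,x)\mapsto(w,f_w(x)).
$$

Each $f\in\Gamma$ acts on $\Alb(X)$ by a translation $\tau(f)$. This defines a homomorphism $\tau\colon\Gamma\to\Alb(X)$. On any family the map $w\mapsto\tau(f_w)$ is meromorphic, and hence extends to a holomorphic map $W\to\Alb(X)$. By Noetherian induction, $\Gamma$ is a finite union of Zariski open subsets of families on which $\tau$ is given by these holomorphic maps. So $\ker\tau$ is constructible in $\WWW$, and $\tau(\Gamma)$ is constructible in $\Alb(X)$. Being a constructible subgroup, $\tau(\Gamma)$ is a closed analytic subgroup.

\begin{lemma}\label{lemma:kernel}
The kernel of $\tau$ is finite.
\end{lemma}

\begin{proof}
Suppose not. Then there is a family $W$ of dimension $m>0$ with $\tau(f_w)=0$ for general $w$. Put $V=W\times X$, and resolve $\Psi$ by bimeromorphic morphisms $p,q\colon Y\to V$ with $q=\Psi\circ p$. We use real cohomology and regard classes on $W$ and on $X$ as classes on $V$. Let $N'\subset H^2(V)$ be the span of the divisors $W\times E_i$.

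We claim that every prime divisor $D$ contracted by $\Psi^{-1}$ is one of the $W\times E_i$. If $D$ dominates $W$, then the components of its general fiber are contracted by $f_w^{-1}$, and the claim follows. Otherwise $D=D_W\times X$ for a divisor $D_W\subset W$. By Lemma~\ref{lemma:modification}(iii), a general point of $D$ then lies on a rational curve contained in a fiber over $W$. This is impossible because $X$ is not uniruled. Looking at general fibers, we also see that if the strict transform of $W\times E_i$ under $\Psi$ is a divisor, then it is one of the $W\times E_j$. Thus $q_*$ sends both the $p$-exceptional divisors and the space $p^*N'$ into $N'$.

By the K\"unneth formula,
$$
\Psi^*\omega=\omega'+\eta,\qquad \omega'\in H^2(X),\quad \eta\in H^2(W)\oplus\big(H^1(W)\otimes H^1(X)\big).
$$
Restriction to a general fiber shows that $\omega'=f_w^*\omega$, so $\omega'\in\omega+N'$. The map $\Psi$ commutes with the projections to $W$ and to $\Alb(X)$, and therefore $p^*\eta=q^*\eta$. Hence
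$$
q^*\omega\equiv p^*\Psi^*\omega\equiv p^*\omega+q^*\eta
$$
modulo $p^*N'$ and $p$-exceptional divisors. Applying $q_*$, we get $\omega\equiv(\Psi^{-1})^*\omega+\eta$ modulo $N'$. Consequently
$$
\Psi^*\omega+(\Psi^{-1})^*\omega\in2\omega+N'\subset H^2(X).
$$

Let $\omega_W$ be a K\"ahler form on $W$. The product of the last class with $\omega^n\omega_W^{m-1}$ is zero, since $\omega^n$ annihilates $H^2(X)$. Both summands are classes of positive currents, so
$$
\int_V\Psi^*\omega\wedge\omega^n\wedge\omega_W^{m-1}=0.
$$
Where $\Psi$ is holomorphic, the integrand is a volume form times the squared norm of the differential of $w\mapsto f_w(x)$. So $f_w$ does not depend on $w$, which contradicts $m>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Kahler}]
\emph{Step 1: the subgroup $T$.}
Put $F=\ker\tau$. Let $T_0$ be the identity component of $\tau(\Gamma)$, and put $\Gamma_0=\tau^{-1}(T_0)$. The centralizer $Z$ of $F$ in $\Gamma_0$ is a normal subgroup of some finite index $k$. Since $T_0$ is divisible, $\tau(Z)=T_0$. The commutator on $Z$ induces a biadditive map from $T_0\times T_0$ to the finite group $F\cap Z$, and this map is trivial by divisibility. So $Z$ is abelian, and $z\mapsto z^{|F|}$ factors through a homomorphism $s\colon T_0\to Z$.

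Put $m=k|F|$ and $\sigma(a)=s(ka)$. Then
$$
\sigma(\tau(f))=f^m\quad\text{for } f\in\Gamma_0,\qquad \tau(\sigma(a))=ma\quad\text{for } a\in T_0.
$$
Thus $\sigma$ has finite kernel, and $T=\sigma(T_0)$ is a complex torus. It has finite index in $\Gamma$ and is divisible, so it is the smallest subgroup of finite index in $\Gamma$. Hence $T$ is normal in $\Bim(X)$. The group $\Bim(X)/T$ is an extension of $\Bim(X)/\Gamma$ by a finite group, so it has bounded finite subgroups.

\smallskip
\emph{Step 2: the action of $T$ is meromorphic.}
Choose a family $W$ that is mapped by $\tau$ onto $T_0$. By Lemma~\ref{lemma:kernel}, the morphism $\sigma\circ\tau\colon W\to T$ is generically finite. The map $\Psi^m$ gives a meromorphic map $W\times X\dashrightarrow X$ sending $(w,x)$ to $\sigma(\tau(f_w))(x)$. The image of its graph in $T\times X\times X$ is an irreducible analytic set whose fiber over a general $a\in T$ is the graph of $a$. So this set is the graph of a meromorphic map $\mu\colon T\times X\dashrightarrow X$ with $\mu(a,\cdot)=a$ for general $a$.

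\smallskip
\emph{Step 3: regularization.}
For general $x\in X$, let $O_x\subset T\times X$ be the graph of $\mu(\cdot,x)$. The assignment $x\mapsto O_x$ is a meromorphic map from $X$ to the cycle space of $T\times X$. It is generically injective, because $O_x$ determines $a_0(x)$ for a fixed general $a_0\in T$. So $X$ is bimeromorphic to its image $X''$.

The torus $T$ acts holomorphically on the cycle space through translations of the first factor. For $b\in T$ and general $x$, the cycle $O_{b(x)}$ is the translate of $O_x$ by $-b$. Hence $X''$ is invariant, and the given action of $T$ is holomorphic on $X''$. It lifts to the canonical resolution of singularities of $X''$ (see \cite{BM}), which is the required model.

Finally, if $T$ is trivial, then $\Bim(X)$ has bounded finite subgroups, and no model has a circle action. Otherwise $T$ contains a circle.
\end{proof}

\begin{remark}\label{remark:projective}
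The torus $T$ is isogenous to a subtorus of $\Alb(X)$. If $X$ is projective, then $T$ is an abelian variety, $X''$ lies in a Chow variety, and the model constructed above is projective.
\end{remark}

\section{Conic bundles}
\label{section:conic}

Recall that a conic over a field is determined by its Brauer class, and that it has a point exactly when this class vanishes. For a smooth variety $V$, every element of $\Br(V)[2]$ comes from the finite group $H^2(V,\ZZ/2)$.

\begin{proof}[Proof of Proposition~\ref{proposition:conic}]
Suppose that $\Bim(X)$ has unbounded finite subgroups. Since $Z$ is not uniruled, $\Bim(X)$ acts on $Z$ birationally, and this action preserves $\alpha$. Its kernel is the automorphism group of the generic conic. An automorphism of finite order greater than $2$ has two geometric fixed points, with distinct multipliers $\zeta^{\pm1}\in\CC$. Each of these points is therefore rational, contrary to $\alpha\neq0$. So finite subgroups of the kernel have exponent at most $2$ and order at most $4$; this observation is taken from~\cite{BZ}.

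By Theorem~\ref{theorem:Kahler} and Remark~\ref{remark:projective}, we may assume that the abelian variety $T\subset\Bim(Z)$ acts regularly on $Z$, and the stabilizer of $\alpha$ in $T$ is infinite. This stabilizer preserves the ramification divisor $D$ of $\alpha$. So the identity component $A$ of the stabilizer of $D$ in $T$ has positive dimension. By purity, $\alpha\in\Br(V)$, where $V=Z\setminus D$. The connected group $A$ acts trivially on $H^2(V,\ZZ/2)$, and hence preserves~$\alpha$.

Conversely, let an abelian variety $A\neq0$ act faithfully on $Z$ and preserve $\alpha$. Then $V=Z\setminus D$ is $A$-invariant. By the Nishi--Matsumura theorem (see \cite{Brion}), there is an equivariant morphism $Z\to A/\Phi$ for some finite subgroup $\Phi\subset A$. Thus $V=(A\times U)/\Phi$, where $U$ is a fiber of $V\to A/\Phi$. Put $l=2|\Phi|+1$. The map $(a,u)\mapsto(la,u)$ descends to an \'etale Galois cover $\psi\colon V\to V$ with group $A[l]$.

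The degree of $\psi$ is odd, so $\psi^*$ is injective on the finite group $H^2(V,\ZZ/2)$. Hence $(\psi^k)^*\alpha=\alpha$ for infinitely many $k$. For such $k$ the variety $X$ is birational to its pullback under $\psi^k$, on which $A[l^k]$ acts faithfully.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:example}]
\emph{Step 1: the threefold.}
Let $A$ be an abelian surface whose N\'eron--Severi group is generated by a principal polarization $\theta$. In particular, $A$ is simple. The ring $H^*(A,\ZZ/2)$ is an exterior algebra on generators $e_1,\dots,e_4$, which we choose so that $\theta=e_1e_2+e_3e_4$. The Kummer sequence gives
$$
\Br(A)[2]=H^2(A,\ZZ/2)/\{0,\theta\}.
$$
Let $\alpha$ be the image of $\beta=e_1e_2+e_1e_3+e_2e_4$. Its two preimages are $\beta$ and
$$
\beta+\theta=e_3e_4+e_1e_3+e_2e_4.
$$
Both have Pfaffian $1$. So neither of them has the form $uv$ with $u,v\in H^1(A,\ZZ/2)$, and in particular $\alpha\neq0$.

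Over the function field of a complex algebraic surface, the index of a Brauer class equals its order~\cite{deJong}. Hence $\alpha$ is the class of a conic over $\CC(A)$. Let $X\to A$ be a smooth projective model of this conic. Translations of $A$ preserve $\alpha$, so $\Bim(X)$ has unbounded finite subgroups by Proposition~\ref{proposition:conic}. (In fact $[l]^*\alpha=l^2\alpha=\alpha$ for odd $l$, so $\Bim(X)$ contains $(\ZZ/l)^4$ for every odd $l$.)

Let $X'$ be any model of $X$. The induced map $\pi\colon X'\to A$ is holomorphic, and it is the Albanese map of $X'$. Its general fiber is $\PP^1$, and it has no meromorphic section since $\alpha\neq0$.

\smallskip
\emph{Step 2: there are no vertical vector fields.}
Let $v\neq0$ be a holomorphic vector field on $X'$ tangent to the fibers of $\pi$. Its zero set meets a general fiber in one or two points. A single point would give a meromorphic section. If there are two points, then the traces of the linearization of $v$ at them are $\lambda$ and $-\lambda$ for some $\lambda\neq0$. This trace is a holomorphic function on the compact zero set of $v$, so it is locally constant. The two points therefore lie on different components of the zero set, and each of these components is a meromorphic section. In both cases we get a contradiction.

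\smallskip
\emph{Step 3: there are no vector fields at all.}
Let $H$ be the identity component of $\Aut(X')$, and suppose that $H$ is non-trivial. Since $X'$ is bimeromorphic to a K\"ahler manifold, $H$ is an extension of a complex torus by a linear algebraic group that acts trivially on $\Alb(X')$; see \cite[\S5]{Fujiki}. By Step~2, it follows that $H$ is a complex torus and that the homomorphism $H\to A$ has finite kernel $\Phi$. This homomorphism is surjective because $A$ is simple. Therefore
$$
X'=(H\times\PP^1)/\Phi
$$
is a flat $\PP^1$-bundle over $A$ whose monodromy group is a finite abelian subgroup of $\PGL_2(\CC)$.

This subgroup is not cyclic, since otherwise a fixed point on $\PP^1$ would give a section. So it is $(\ZZ/2)^2$, and the monodromy is given by two classes $u,v\in H^1(A,\ZZ/2)$. Its preimage in $\operatorname{SL}_2(\CC)$ is the quaternion group. Hence the obstruction to lifting the monodromy to $\operatorname{SL}_2(\CC)$ is
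$$
u^2+uv+v^2=uv\in H^2(A,\ZZ/2).
$$
The image of this obstruction in $\Br(A)$ is the class $\alpha$ of the bundle. This contradicts Step~1. Thus $X'$ has no non-zero holomorphic vector fields.

\smallskip
\emph{Step 4: higher dimensions.}
For $n>3$, take $X\times C^{n-3}$, where $C$ is a curve of genus~$2$. Its group of bimeromorphic selfmaps contains $\Bim(X)$. Since $C^{n-3}$ embeds into a torus, every model of $X\times C^{n-3}$ maps holomorphically onto $C^{n-3}$, and the general fiber is a model of $X$. A holomorphic vector field on such a model descends to $C^{n-3}$, where it must vanish. So it is tangent to the fibers, and it is zero by Step~3.
\end{proof}

\end{document}
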